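# A short proof of compactness for the $L_p$ dual Minkowski problem in $\mathbb R^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böröczky, Chen, Liu and Saroglou proved a $C^0$ estimate for the $L_p$ dual Minkowski problem in $\mathbb R^3$ when $0\le p<1$ and $q>2+p$. We give a short proof that treats all degenerations at once and uses only textbook convexity. It also covers $-1<p<0$. A brief supplement covers $2<q\le 2+p$, which settles the three-dimensional case of the problem posed by those authors.

## 1. Introduction

Let $K\subset\mathbb R^3$ be a convex body containing the origin, possibly on its boundary. Write $|K|$ for its volume, $h_K$ for its support function, and $\sigma$ for the area measure on $S^2$. At $\mathcal H^2$-almost every $x\in\partial K$ there is a unique outer unit normal $\nu=\nu_K(x)$. We abbreviate
$$h=x\cdot\nu=h_K(\nu),\qquad\text{so that}\quad 0\le h\le |x|.$$
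For a Borel set $\omega\subset S^2$, put $\partial_\omega K=\{x\in\partial K:\nu_K(x)\in\omega\}$. For $p<1$ and $q>0$, the $L_p$ $q$th dual curvature measure of $K$ is
$$\mu_K(\omega)=\widetilde C_{p,q,K}(\omega)=\int_{\partial_\omega K}|x|^{q-3}h^{1-p}\,d\mathcal H^2. \tag{1}$$
This is the usual radial definition [3, 6, 9], normalized as in [1], after the substitution $x\mapsto x/|x|$, whose Jacobian is $h/|x|^3$.

**Theorem.** *Let $-1<p<1$, $q>\min\{2,\,2+p\}$ and $\lambda>1$. There is a constant $C=C(p,q,\lambda)$ such that every convex body $K\subset\mathbb R^3$ with $0\in K$ and*
$$\lambda^{-1}\sigma\le\widetilde C_{p,q,K}\le\lambda\sigma$$
*satisfies $\max_{S^2}h_K\le C$ and $|K|\ge C^{-1}$.*

### Previous results

- Chen, Feng and Liu [5] proved the case $p=0$, $q=3$. Kim and Lee [8] proved a planar diameter estimate for $0<p<1$, $q\ge2$.
- Böröczky, Chen, Liu and Saroglou [2] proved the estimate in dimensions $n=3,4$ for $-1<p<1$ and $q$ sufficiently close to $n$.
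- The same authors [1, Theorem 1.2] proved it in $\mathbb R^3$ for $0\le p<1$ and $q>2+p$. They asked whether it holds in $\mathbb R^n$ for all $-1<p<1$ and $q>n-1$ [1, Problem 1.1].
- The estimate fails for $q=3$ and $-3<p<-1$, by examples of Jian, Lu and Wang [7]; see [1].

The only earlier proof of [1, Theorem 1.2] that I know is the original one. It uses Caffarelli's regularity theory. It then excludes five kinds of degeneration separately, according to the ratios of the John axes and the position of the origin.

### What is new

Section 3 proves the theorem for $q>2+p$, and thus proves [1, Theorem 1.2] in full, with no case distinction and no regularity theory. Suppose that a sequence of solutions degenerates, and normalize it by linear maps. The upper bound on $\mu_K$ and the identity $\int_{\partial K}\nu\,d\mathcal H^2=0$ place the limit body in a wedge whose edge passes through the origin. A thin tube around this edge contains too little boundary area to satisfy the lower bound on $\mu_K$.

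The range of parameters is also larger. Negative $p$ needs no separate argument, and Section 4 adds the range $2<q\le2+p$. Together these answer [1, Problem 1.1] affirmatively for $n=3$. Section 4 is not needed for [1, Theorem 1.2].

Several ingredients have precedents. Estimate (4) below is the "basic estimate" of [1], for which we give a new proof. Testing on a thin strip of normals appears in [5] and [1]. Two supporting planes passing near the origin are used in the last case of [1]. Studying the cone-volume measure of a linearly normalized limit is in the spirit of [4] and [2]. No result of these papers is used.

## 2. Standard facts

Let $B$ be the unit ball and $S_K(\omega)=\mathcal H^2(\partial_\omega K)$ the surface area measure. Besides Steiner symmetrization and Blaschke's selection theorem, we use the following facts; see [10] for background.

**(a)** If $0\in K$ and $Z\subset\partial K$ is Borel, the union of the segments $[0,x]$, $x\in Z$, has volume $\frac13\int_Z h\,d\mathcal H^2$. In particular, the cone-volume measure $dV_K=\frac13h_K\,dS_K$ has total mass $|K|$.

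**(b)** For a unit vector $e$, the projection of $K$ onto $e^\perp$ has area $\int(u\cdot e)_+\,dS_K(u)$. In particular, $\int u\,dS_K(u)=0$.

**(c)** Let $K=AL$ with $A$ symmetric and positive definite. Under the substitution $x=Ay$, normals and area elements transform by
$$\nu_L(y)=\frac{A\nu_K(x)}{|A\nu_K(x)|},\qquad |A\nu_K(x)|\,d\mathcal H^2(x)=\det A\;d\mathcal H^2(y).$$

**(d)** The surface area of convex bodies is monotone under inclusion. The measure $S_K$, and hence $V_K$, is weakly continuous in $K$ with respect to the Hausdorff metric.

**(e)** (John.) There are a point $z$ and a symmetric positive definite matrix $M$ with $z+MB\subset K\subset z+3MB$.

## 3. Proof of the theorem for $q>2+p$

We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. Until Step 4, the constants depend only on $p,q,\lambda$. Everything up to and including (10) holds in the whole range of the theorem.

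Let $R=\max_{S^2}h_K=\max_{x\in K}|x|$. Replace $K$ by a suitable rotation of $K/R$. Since (1) is homogeneous of degree $q-p>0$, we then have
$$0,e_3\in K\subset B,\qquad m\sigma\le\mu_K\le\lambda^2m\sigma, \tag{2}$$
where $m=R^{p-q}/\lambda$.

### Step 1. A bound on cone volume

**Lemma.** *If (2) holds, then for every Borel set $\omega\subset S^2$ and $0<t<1$,*
$$V_K(\omega)\le 8t|K|+\lambda^2t^{-q-1}m\int_\omega|u_3|^{-|p|}\,d\sigma(u). \tag{3}$$
*Moreover,*
$$|K|\asymp m. \tag{4}$$

*Proof.* Let $P$ be the area of the projection of $K$ onto $e_3^\perp$. The Steiner symmetral of $K$ about $e_3^\perp$ contains this projection and the points $\pm e_3/2$. Hence $P\le3|K|$.

Split the integral $V_K(\omega)=\frac13\int_{\partial_\omega K}h\,d\mathcal H^2$ into three parts. The points with $|x|\le t$ contribute at most $|K\cap tB|\le2tP$, by (a). The points with $h\le t|\nu_3|$ contribute at most $\frac23tP$, by (b). These two bounds add up to at most $8t|K|$. At the remaining points,
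$$\frac{h}{|x|^{q-3}h^{1-p}}=|x|^{3-q}h^p\le|x|^{-q}h^{-|p|}\le t^{-q-1}|\nu_3|^{-|p|}.$$
So (1) and the upper bound in (2) give (3).

Since $|p|<1$, the function $|u_3|^{-|p|}$ is integrable on $S^2$. Taking $\omega=S^2$ and $t=1/16$ in (3) gives $|K|\lesssim m$.

For the converse, take $\omega=\{u_3\ge\frac12\}$. Since $e_3\in K$, we have $\frac12\le h\le|x|\le1$ on $\partial_\omega K$. Therefore
$$\pi m\le\mu_K(\omega)\lesssim S_K(\omega)\le2P\le6|K|.\qquad\square$$

It now suffices to prove that (2) implies $|K|\gtrsim1$. Indeed, we then have $m\asymp|K|\asymp1$. Hence $R\asymp1$, and the original body has volume $R^3|K|\asymp1$.

Suppose, to the contrary, that pairs $(K_j,m_j)$ satisfy (2) and $|K_j|\to0$.

### Step 2. The normalized limit

Apply (e) to $K_j$, and put $A_j=6M_j$ and $L_j=A_j^{-1}K_j$. Then $L_j$ contains a ball of radius $1/6$, and $L_j\subset B$ because $0\in K_j$. From $e_3\in K_j\subset B$ we get $1\le\|A_j\|\le6$. By (4),
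$$\det A_j\asymp|K_j|\asymp m_j. \tag{5}$$

Pass to a subsequence such that $L_j\to L$ and $A_j\to A$. Then $L$ is a convex body containing $0$, and $A$ is symmetric, nonzero and singular. Let $E$ be the range of $A$, so that $E^\perp=\ker A$. We claim that
$$V_L(S^2\setminus E)=0. \tag{6}$$

Let $O\subset S^2$ be an open set whose closure misses $E$, and let
$$\omega_j=\{u\in S^2: A_ju/|A_ju|\in O\}.$$
If $u\notin\ker A$, then $A_ju/|A_ju|$ tends to a point of $E$. So the indicator functions of $\omega_j$ tend to $0$ almost everywhere. By (c), (3), (4) and dominated convergence, for each fixed $t\in(0,1)$,
$$\frac{V_{L_j}(O)}{|L_j|}=\frac{V_{K_j}(\omega_j)}{|K_j|}\le8t+o(1)\qquad(j\to\infty).$$
Thus $V_L(O)\le\liminf V_{L_j}(O)=0$ by (d). This proves (6).

### Step 3. The limit lies in a wedge

Fix a unit vector $e\in E^\perp$, and define
$$a=\int_{\{u\cdot e>0\}}u\,dS_L(u),\qquad b=\int_{\{u\cdot e\le0\}\setminus E}u\,dS_L(u),\qquad v=a+b.$$
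The two domains of integration partition $S^2\setminus E$. On that set $h_L=0$ almost everywhere with respect to $S_L$, by (6). Integrating the inequality $y\cdot u\le h_L(u)$ gives
$$y\cdot a\le0\quad\text{and}\quad y\cdot b\le0\qquad\text{for all }y\in L. \tag{7}$$

By (b), we have $a\cdot e>0$ and
$$v=-\int_{S^2\cap E}u\,dS_L(u)\in E.$$
Also $v\ne0$, since otherwise (7) would give $L\subset a^\perp$. As $v\cdot e=0<a\cdot e$, the vectors $a$ and $v$ are linearly independent. Hence so are $a$ and $b$.

After multiplying $a$ and $b$ by a common positive factor, we may assume that $v=Aw$ for a unit vector $w\in E$.

### Step 4. The edge of the wedge has too little area

From now on, constants may also depend on $a$ and $b$, but not on $t$ or $j$.

Since $Ae=0$, the matrix $A$ maps the great-circle arc
$$\Gamma=\{w\cos\varphi+e\sin\varphi:|\varphi|\le\pi/3\}$$
onto the segment $\{sv:\frac12\le s\le1\}$. For $0<t<\min\{1,|v|/28\}$, let $U$ be the $t$-neighbourhood of $\Gamma$ in $S^2$. Then $\sigma(U)\ge t$. Using (7), choose $j$ so large that
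$$\|A_j-A\|\le t,\qquad\text{and}\qquad y\cdot a\le t,\quad y\cdot b\le t\quad\text{for all }y\in L_j.$$

Consider a point $x=A_jy\in\partial_UK_j$ with normal $\nu$. Since $\|A\|\le6$, there is $s\in[\frac12,1]$ with $|A_j\nu-sv|\le7t$. Since $|y|\le1$, it follows that
$$|A_j\nu|\ge|v|/4,\qquad 0\le h=y\cdot A_j\nu\le s\,(y\cdot v)+7t\le9t. \tag{8}$$
In particular, $y\cdot a+y\cdot b=y\cdot v\ge-14t$. Each summand is at most $t$, so
$$y\in T:=\{z\in B:|z\cdot a|\le15t,\ |z\cdot b|\le15t\}. \tag{9}$$

Because $a$ and $b$ are independent, $T$ lies in a circular cylinder of length $2$ and radius $O(t)$ around the line $a^\perp\cap b^\perp$. We have $\partial L_j\cap T\subset\partial(L_j\cap T)$, so monotonicity of surface area gives $\mathcal H^2(\partial L_j\cap T)\lesssim t$. By (c), (8), (9) and (5),
$$S_{K_j}(U)\le\frac{4\det A_j}{|v|}\,\mathcal H^2(\partial L_j\cap T)\lesssim m_jt. \tag{10}$$

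Now we use $q>2+p$. Put $\delta=\min\{1-p,\ q-2-p\}>0$. Since $h\le|x|\le1$,
$$|x|^{q-3}h^{1-p}\le|x|^{q-2-p-\delta}h^\delta\le h^\delta .$$
The lower bound in (2), together with (8) and (10), gives
$$m_jt\le\mu_{K_j}(U)\le(9t)^\delta S_{K_j}(U)\lesssim m_jt^{1+\delta}.$$
Thus $1\lesssim t^\delta$ for all small $t$, a contradiction. This proves the theorem for $q>2+p$, and in particular [1, Theorem 1.2]. $\blacksquare$

## 4. Supplement: the range $2<q\le2+p$

In this range $0<p<1$ and $q<3$. Only the last paragraph of Section 3 has to be replaced.

We first show that
$$|y|\lesssim|A_jy|^p\qquad\text{for all }y\in L_j. \tag{11}$$
Put $z=A_jy\in K_j$. At almost every $x\in\partial K_j$,
$$(z\cdot\nu)_+\le\min\{|z|,h\}\le|z|^ph^{1-p}\le|z|^p\,|x|^{q-3}h^{1-p}.$$
Integrating over $\partial K_j$ and using (c) gives
$$\det A_j\int(y\cdot u)_+\,dS_{L_j}(u)\le|z|^p\mu_{K_j}(S^2)\lesssim|z|^pm_j.$$
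Since $L_j$ contains a ball of radius $1/6$, the integral on the left is at least $\pi|y|/36$, by (b). Now (5) gives (11).

Choose $0<\delta<\min\{1-p,\ q-2\}$ and put $\beta=(2+p-q+\delta)/p$. Then $0<\beta<1$. For $x=A_jy\in\partial_UK_j$ with $x\neq0$, estimates (8) and (11) give
$$|x|^{q-3}h^{1-p}\le|x|^{-p\beta}h^\delta\lesssim t^\delta|y|^{-\beta}.$$
Changing variables as in (10), we obtain
$$m_jt\le\mu_{K_j}(U)\lesssim m_jt^\delta\int_{\partial L_j\cap T}|y|^{-\beta}\,d\mathcal H^2(y). \tag{12}$$

For $0<r\le1$, the convex body $T\cap rB$ lies in a circular cylinder of length $2r$ and radius $O(\min\{r,t\})$. So $\mathcal H^2(\partial L_j\cap T\cap rB)\lesssim tr$ by (d), uniformly in $r$. Summing over the shells $2^{-k-1}<|y|\le2^{-k}$ gives
$$\int_{\partial L_j\cap T}|y|^{-\beta}\,d\mathcal H^2\lesssim t\sum_{k\ge0}2^{-k(1-\beta)}\lesssim t.$$
Hence (12) again yields $1\lesssim t^\delta$ for all small $t$. This contradiction completes the proof of the theorem. $\blacksquare$
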